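\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gw}{\nabla_\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The mean-field limit of the Vicsek model with normalized alignment: validity across defects and breakdown in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
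We study the time-continuous Vicsek model of Degond and Motsch, in which each particle turns towards the direction $J/|J|$ of the local flux $J$. Its kinetic description had been justified only as long as $J$ stays away from zero.

The main result is that the mean-field limit is false in general. In every dimension $n\geq2$, for all intensities of alignment and noise and every smooth isotropic kernel of short range, we construct a smooth positive initial density, with nowhere vanishing flux, for which the empirical measure of the particles is random in the limit after a finite time. The kinetic equation then has a smooth solution to which the particles do not converge, and at least two other solutions.

We also show what remains true, allowing an angle of vision and a density-dependent alignment rate. For every bounded initial density, all limit points of the particle system are random global solutions of the kinetic equation, in the sense of Filippov. For smooth kernels, uniqueness and propagation of chaos persist as long as the flux has only first order zeros, with the optimal rate $N^{-1/2}$ across topological defects. The zero in the counterexample is of second order.
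\end{abstract}

\section{Introduction}

Continuum descriptions of collective motion rest on the assumption that a large group of noisy individuals behaves deterministically. The Vicsek model~\cite{vicsek} is a basic case in which to test this assumption. Particles move at constant speed, and each of them adopts, up to noise, the mean direction of its neighbors.

Degond and Motsch~\cite{DM} introduced a time-continuous version of this model and derived a hydrodynamic system from it in two formal steps: a mean-field limit leading to a kinetic equation, and a large scale limit of this equation. Frouvelle~\cite{F} extended the derivation to anisotropic observation kernels and density-dependent parameters. He listed the rigorous proof of the first step among the open questions, and pointed out the obstacle: the target direction is $J/|J|$, where $J$ is the local flux, and it is discontinuous at $J=0$.

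When $J/|J|$ is replaced by $J$, the limit was proved by Bolley, Ca\~nizo and Carrillo~\cite{BCC}. For the normalized model, Gamba and Kang~\cite{GK} constructed weak solutions under the a priori assumption that $J$ never vanishes. Figalli, Kang and Morales~\cite{FKM} proved that a nonzero flux remains nonzero in the space-homogeneous case. The closest result to ours is due to Briant, Diez and Merino-Aceituno~\cite{BDM}. For a large class of models with Lipschitz kernels, and for data with $\inf|J|>0$, they proved well-posedness up to the first zero of $J$, and the mean-field limit for short times. General theorems on bounded interactions~\cite{JW,Lacker} do not apply to the zeros of $J$, since they require some regularity of the drift with respect to the measure.

This restriction leaves out many configurations of interest. The flux is a vector field in dimension $n$ with $n$ components, so its nondegenerate zeros are stable under perturbation. They are the topological defects of the flock, such as the center of a mill. The goal of this paper is to find out what happens to the mean-field limit when the flux vanishes.

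Our main result (Theorem~\ref{thm_failure}) is that the limit can fail. We start from independent particles whose common density is smooth and positive, and whose mean direction is the same vector $e_1$ everywhere. The kinetic equation has a smooth solution with direction $e_1$, whose flux touches zero on a hyperplane at a single instant. After this instant, the particles acquire a macroscopic transverse flux whose sign is random. Thus the a priori assumption of~\cite{GK} is not propagated in time, and the uniqueness and convergence results of~\cite{BDM} cannot be made global for all data. The mechanism is related to the selection of solutions of a non-Lipschitz differential equation by a small noise~\cite{BB}, and McKean--Vlasov equations with several solutions have been known since~\cite{Scheutzow}. Here the model is given, and the singularity is reached from a regular state.

Ordinary defects, on the other hand, do no harm. We prove that the kinetic equation has global solutions for all bounded data, and that every limit point of the particle system is concentrated on such solutions (Theorem~\ref{thm_limit}). We then prove uniqueness and propagation of chaos under conditions which allow point defects, their creation and annihilation, and walls between opposite streams (Theorem~\ref{thm_chaos}). These conditions hold for a positive time for an open and dense set of data, including for the original kernel of~\cite{vicsek,DM}, which is the indicator function of a ball. They hold for all times if a generic external field is added to the flux. We do not prove that they hold for all times for generic data in the absence of such a field.

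In Section~\ref{models}, we present the particle system and the kinetic equation. We work on the torus, with a constant intensity of noise.

In Section~\ref{derivation}, we derive the kinetic equation. The key point is that the particles cannot accumulate near the zeros of the flux, whatever their interaction.

In Section~\ref{failure}, we construct the counterexample. Some technical proofs are given in the appendices.

\section{Individual and kinetic dynamics}\label{models}

\subsection{The particle system}

Let $n\geq2$, $\T^n=(\R/\mathbb Z)^n$, and let $\Sp$ be the unit sphere of $\R^n$. The sphere and the phase space $\X=\T^n\times\Sp$ carry their uniform probability measures. We write $P_\omega=\mathrm{Id}-\omega\otimes\omega$, $\Pi(v)=v/|v|$ for $v\neq0$, and $\Pi(0)=0$. We will often use
\begin{equation}\label{Pi}
|\Pi(v)-\Pi(v')|\leq 2|v-v'|/\max(|v|,|v'|).
\end{equation}

The observation kernels $K,\widetilde K:\X\to[0,\infty)$ are bounded Borel functions of the relative position of a neighbor and of the orientation of the observer. The flux and the local density of a measure $\mu$ on $\X$ are
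\[
J[\mu](x,\omega)=\int_\X K(x_*-x,\omega)\,\omega_*\dd\mu(x_*,\omega_*),\qquad
\bar\rho[\mu](x,\omega)=\int_\X\widetilde K(x_*-x,\omega)\dd\mu(x_*,\omega_*).
\]
The alignment rate $\nu$ is a bounded Lipschitz function, and the noise intensity $d>0$ is a constant. The particles $Z_i=(X_i,\omega_i)$, $1\leq i\leq N$, solve
\begin{equation}\label{particles}
\mathrm dX_i=\omega_i\dd t,\qquad
\mathrm d\omega_i=F^N_t(Z_i)\dd t+\sqrt{2d}\,P_{\omega_i}\circ\mathrm dB^i_t,
\end{equation}
where the $B^i$ are independent Brownian motions in $\R^n$ and
\[
\mu^N_t=\frac1N\sum_{i=1}^N\delta_{Z_i(t)},\qquad J^N_t=J[\mu^N_t],\qquad \Omega^N_t=\Pi(J^N_t),\qquad
F^N_t=\nu(\bar\rho[\mu^N_t])\,P_\omega\Omega^N_t .
\]
The $Z_i(0)$ are independent, with a common bounded density $f_0$. The drift is bounded and tangent to the sphere. By Girsanov's theorem, \eqref{particles} therefore has a global weak solution, unique in law, and the law of $(Z_i(t))_i$ is absolutely continuous.

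\subsection{The kinetic model}

The formal limit of~\eqref{particles}, as written in~\cite{DM,F}, is
\begin{equation}\label{kinetic}
\partial_tf+\omega\cdot\nabla_xf+\gw\cdot(Ff)=d\Delta_\omega f,\qquad F=\nu(\bar\rho[f])\,P_\omega\Omega,
\end{equation}
with $\Omega=J[f]/|J[f]|$. By a \emph{solution} we mean a weakly continuous family $(f_t)$ of probability densities, uniformly bounded on bounded time intervals, which satisfies~\eqref{kinetic} in the sense of distributions for a Borel field $\Omega$ such that
\[
|\Omega|\leq1,\qquad \Omega=\Pi(J[f])\quad\text{wherever }J[f]\neq0 .
\]
This is Filippov's convention~\cite{Filippov}. It plays no role when $J[f]\neq0$ almost everywhere, which is the case for the solutions obtained in Theorems~\ref{thm_chaos} and~\ref{thm_failure}.

We write $\la\psi,\mu\ra=\int\psi\dd\mu$. We measure distances with the norm
\[
\|\mu\|_{-k}=\sup\{\la\psi,\mu\ra:\|\psi\|_{C^k(\X)}\leq1\},
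\]
where $k\geq3$ is a large integer depending only on $n$, fixed in the proof of Proposition~\ref{prop_linear}. This norm metrizes the weak convergence on the set $\mathcal P(\X)$ of probability measures. Recall that propagation of chaos is equivalent to the convergence in probability of $\mu^N_t$ to a deterministic limit~\cite{Sznitman}.

\section{Derivation of the kinetic model}\label{derivation}

This section is devoted to the two following results.

\begin{thm}[Limit points and global existence]\label{thm_limit}
For every bounded probability density $f_0$, the laws of $\mu^N$ are tight on $C([0,\infty);\mathcal P(\X))$, and each of their limit points is concentrated on solutions of~\eqref{kinetic} with datum $f_0$. In particular a global solution exists.
\end{thm}

\begin{thm}[Propagation of chaos across defects]\label{thm_chaos}
Let $f$ be a solution on $[0,T]$ with datum $f_0$, and let $J(t,\cdot)=J[f_t]$. Assume one of the following conditions.
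\begin{itemize}
\item[(a)] The kernels are smooth, $J(t,\cdot)\neq0$ almost everywhere for each $t$ (this implies that $J$ is $C^1$), and the differential of $J$ in $(t,x,\omega)$ is nonzero at every zero of $J$.
\item[(b)] The kernels are smooth and $1/|J|\in L^1([0,T]\times\X)$.
\item[(c)] We have $\sup_{t\leq T}\int_\X|J(t,\cdot)|^{-1}<\infty$, the kernels being only bounded.
\end{itemize}
Then $f$ is the only solution on $[0,T]$ with datum $f_0$, and $\E\sup_{t\leq T}\|\mu^N_t-f_t\|_{-k}$ tends to $0$. This quantity is $O(N^{-\alpha})$ for some $\alpha>0$ in case (a), and $O(N^{-1/2})$ in case (b).
\end{thm}

\begin{remark}
Condition (b) holds if $J$ is $C^1$ and its differential has rank at least $2$ at each zero. This covers point defects, and their generic creation and annihilation in pairs. Condition (a) also covers walls, where the rank is $1$. The rate $N^{-1/2}$ is already optimal at time $0$.
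\end{remark}

In this section, the constants $C$ may depend on $T$, $\|f_0\|_\infty$ and the parameters of the model, but not on $N$.

\subsection{Step 1: occupation of small sets}

Let $\Lc=\omega\cdot\nabla_x+d\Delta_\omega$ and $S_t=e^{t\Lc}$. This Markov semigroup preserves the uniform measure, and it has a smooth kernel for $t>0$ by H\"ormander's theorem. The next estimate is a case of a theorem of Kusuoka and Stroock, as explained in Appendix~\ref{app_gradient} (see~\cite{BF} for its $L^2$ version).

\begin{lemma}\label{lem_gradient}
For $0<t\leq T$ and $p\in\{1,\infty\}$, we have $\|\gw S_t\psi\|_{L^p}\leq Ct^{-1/2}\|\psi\|_{L^p}$.
\end{lemma}

For a bounded Borel function $w$ on $[0,T]\times\X$, we set $(Gw)_t=\int_t^TS_{s-t}w_s\dd s$. Suppose that $w^0=w$ and $|w^{j+1}|\leq b\,|\gw Gw^j|$ for some constant $b$. Iterating Lemma~\ref{lem_gradient} gives, for the norms on $[0,T]\times\X$,
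\begin{equation}\label{iterates}
\|w^j\|_{L^p}\leq\frac{(Cb)^j}{\Gamma(1+j/2)}\,\|w\|_{L^p},\qquad p\in\{1,\infty\}.
\end{equation}
We also write $\mathcal M(\varphi)=\frac{\sqrt{2d}}N\sum_i\int_0^T\gw\varphi_t(Z_i)\cdot\mathrm dB^i_t$. Since $(\partial_t+\Lc)Gw=-w$, It\^o's formula gives
\begin{equation}\label{ito}
\int_0^T\la w_t,\mu^N_t\ra\dd t=\la(Gw)_0,\mu^N_0\ra+\int_0^T\la F^N_t\cdot\gw(Gw)_t,\mu^N_t\ra\dd t+\mathcal M(Gw).
\end{equation}
This holds first for smooth $w$. It extends to bounded Borel $w$ by bounded almost everywhere approximation, thanks to Lemma~\ref{lem_gradient} and to the absolute continuity of the laws. The same identity, without martingale, holds for any bounded weak solution of the first equation in~\eqref{kinetic} with a bounded drift.

The following estimate of Krylov type uses nothing on the interaction but its boundedness.

\begin{lemma}\label{lem_occupation}
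For every bounded Borel function $w\geq0$ and every $q\geq0$,
\[
\Prob\Big(\int_0^T\la w_t,\mu^N_t\ra\dd t>C\|w\|_{L^1}+qN^{-1/2}\|w\|_\infty\Big)\leq2e^{-q^2/C}.
\]
Moreover $\E\int_0^Tw(t,Z_1,Z_2)\dd t\leq C\|w\|_{L^1}$ for bounded $w\geq0$ on $[0,T]\times\X^2$. The constant depends only on $n$, $d$, $\|\nu\|_\infty$, and upper bounds for $T$ and $\|f_0\|_\infty$.
\end{lemma}

\begin{proof}
Let $w^0=w$, $w^{j+1}=\|\nu\|_\infty|\gw Gw^j|$ and $W=\sum_jw^j$. When~\eqref{ito} is applied to $w^j$, the drift term is at most $\int_0^T\la w^{j+1}_t,\mu^N_t\ra\dd t$. Summing over $j$, we obtain
\[
\int_0^T\la w_t,\mu^N_t\ra\dd t\leq\la(GW)_0,\mu^N_0\ra+\mathcal M(GW).
\]
By~\eqref{iterates}, the first term is an average of $N$ independent variables bounded by $C\|w\|_\infty$, with mean at most $\|f_0\|_\infty\|W\|_{L^1}\leq C\|w\|_{L^1}$. The second one has quadratic variation at most $C\|w\|_\infty^2/N$. Hoeffding's inequality and the exponential martingale inequality give the first claim. For the second claim, we repeat the argument for the pair $(Z_1,Z_2)$ and the semigroup $S_t\otimes S_t$, which inherits Lemma~\ref{lem_gradient}, and we take expectations.
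\end{proof}

\subsection{Step 2: limit points}

\begin{proof}[Proof of Theorem~\ref{thm_limit}]
We follow the classical compactness method~\cite{Sznitman}, and it is enough to work on $[0,T]$. For smooth $\psi$, It\^o's formula gives $\E|\la\psi,\mu^N_t-\mu^N_s\ra|^4\leq C_\psi|t-s|^2$, whence tightness. The vector measures $m^N=\Omega^N_t\mu^N_t\dd t$ have total variation at most $T$. So any subsequence has a further subsequence along which $(\mu^N,m^N)$ converges in law to some $(\mu,m)$.

We apply Lemma~\ref{lem_occupation} to a countable dense family of continuous functions $w\geq0$. It shows that, almost surely, $\mu_t$ has a density $f_t\leq C$ for every $t$. Since $|m^N|\leq\mu^N_t\dd t$, we can write $m=\Omega f$ with $|\Omega|\leq1$.

For a smooth function $\varphi$ vanishing at time $T$, consider the functionals
\begin{align*}
\Phi(\mu,m)&=\int_0^T\la|J[\mu_t]|,\mu_t\ra\dd t-\int J[\mu_t]\cdot\mathrm dm,\\
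\Phi_\varphi(\mu,m)&=\la\varphi_0,f_0\ra+\int_0^T\la\partial_t\varphi+\Lc\varphi,\mu_t\ra\dd t+\int\nu(\bar\rho[\mu_t])\,\gw\varphi\cdot\mathrm dm .
\end{align*}
We have $\Phi(\mu^N,m^N)=0$ and $\E|\Phi_\varphi(\mu^N,m^N)|=O(N^{-1/2})$. If we replace $K$ and $\widetilde K$ by continuous kernels at distance at most $\delta$ in $L^1(\X)$, both functionals become bounded and continuous. This replacement changes their values at $(\mu,m)$ by at most $C_\varphi\delta$. By the two-particle bound of Lemma~\ref{lem_occupation}, it changes their values at $(\mu^N,m^N)$ by at most $C_\varphi\delta+O(1/N)$ in $L^1(\Prob)$.

Letting $N\to\infty$ and then $\delta\to0$, we find that $\Phi(\mu,m)=\Phi_\varphi(\mu,m)=0$ almost surely, for a countable dense family of $\varphi$. The first equality forces $\Omega=\Pi(J[f])$ almost everywhere on $\{f>0,\ J[f]\neq0\}$, and we are free to redefine $\Omega$ on $\{f=0\}$. The second one is the weak form of~\eqref{kinetic}.
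\end{proof}

\subsection{Step 3: comparison with a given solution}

We first separate the effect of the noise from the effect of the error on the drift.

\begin{prop}\label{prop_linear}
Let $F$ be a deterministic Borel field, tangent to $\Sp$, with $|F|\leq\|\nu\|_\infty$. Let $f$ be a bounded, weakly continuous solution of the first equation in~\eqref{kinetic} with drift $F$ and datum $f_0$. For $t\leq T$ and $\psi\in C^k(\X)$ there is a deterministic function $\varphi^{t,\psi}$, with $\|\gw\varphi^{t,\psi}\|_\infty\leq C\|\psi\|_{C^2}$, such that
\begin{equation}\label{duality}
\la\psi,\mu^N_t-f_t\ra=\xi_t(\psi)+\int_0^t\la(F^N_s-F_s)\cdot\gw\varphi^{t,\psi}_s,\mu^N_s\ra\dd s ,
\end{equation}
where $\xi_t$ is a random linear form and $\xi^*=\sup_{t\leq T}\|\xi_t\|_{-k}$ satisfies $\E(\xi^*)^2\leq C/N$. The constants do not depend on $f_0$. If $F$ is smooth and independent of time, then $\varphi^{t,\psi}_s=e^{(t-s)(\Lc+F\cdot\gw)}\psi$.
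\end{prop}

\begin{proof}
Let $w=\mathbf 1_{[0,t]}(\Lc\psi+F\cdot\gw\psi)$. By~\eqref{iterates}, the series $W=\sum_j(F\cdot\gw G)^jw$ is the unique bounded solution of $W-F\cdot\gw GW=w$. We set $\varphi^{t,\psi}=\mathbf 1_{[0,t]}\psi+GW$. This is the mild solution on $[0,t]$ of $(\partial_s+\Lc+F\cdot\gw)\varphi=0$ with $\varphi_t=\psi$, which gives the last assertion.

We define $\xi_t(\psi)$ by~\eqref{duality}. It\^o's formula for $\psi$, together with~\eqref{ito} for $W$ and the same two identities for $f$, gives
\[
\xi_t(\psi)=\la\varphi^{t,\psi}_0,\mu^N_0-f_0\ra+\mathcal M(\varphi^{t,\psi}).
\]
Let $\|\psi\|_{C^2}\leq1$. If $t$ is replaced by $t'$, then $w$ changes by a bounded function supported between these two times. By Lemma~\ref{lem_gradient} and~\eqref{iterates}, both $GW$ and $\gw GW$ change by $O(|t-t'|^{1/2})$ uniformly. Hence $\xi_t(\psi)$ is continuous in $t$, and the Burkholder inequalities give
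\[
\E|\xi_0(\psi)|^4\leq CN^{-2},\qquad\E|\xi_t(\psi)-\xi_{t'}(\psi)|^4\leq CN^{-2}|t-t'|^2 .
\]
By Kolmogorov's criterion, $\E\sup_t|\xi_t(\psi)|^4\leq CN^{-2}$.

Finally, let $(\psi_j)$ be an orthonormal basis of eigenfunctions of the Laplacian of $\X$, and let $c_j=\|\psi_j\|_{-k}$. We fix $k\geq3$ so large that $\sum_jc_j\|\psi_j\|_{C^2}<\infty$. Then $\xi^*\leq\sum_jc_j\sup_t|\xi_t(\psi_j)|$, and the bound follows.
\end{proof}

For case (a) we need the following elementary lemma, proved in Appendix~\ref{app_log}.

\begin{lemma}\label{lem_log}
Under condition (a), for every $\vartheta>0$, we can divide $[0,T]$ into finitely many intervals $I$ such that $\int_{I\times\X}(|J|+\delta)^{-1}\leq\vartheta\log(1/\delta)+C_\vartheta$ for all $\delta\in(0,\frac12)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_chaos}]
Suppose first that the kernels are smooth, and let $F$ be the drift of $f$. By Proposition~\ref{prop_linear},
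\[
\|\mu^N_t-f_t\|_{-k}\leq E(t):=\xi^*+C\int_0^t\la|F^N_s-F_s|,\mu^N_s\ra\dd s .
\]
The fluxes and the local densities of $\mu^N_t$ and $f_t$ thus differ by at most $CE(t)$, uniformly on $\X$. By~\eqref{Pi}, for every $\delta\in(0,1]$,
\[
|F^N_t-F_t|\leq C\min\Big(1,\frac{E(t)}{|J|}\Big)\leq C\,\frac{E(t)+\delta}{|J|+\delta}.
\]
On any interval $I=[t_1,t_2]$, Gr\"onwall's lemma then gives
\begin{equation}\label{gronwall}
E(t_2)\leq(E(t_1)+\delta)\,e^{CA_{I,\delta}},\qquad A_{I,\delta}=\int_I\la(|J|+\delta)^{-1},\mu^N_t\ra\dd t .
\end{equation}

In case (b), we take $I=[0,T]$ and $\delta=N^{-1/2}$. By Lemma~\ref{lem_occupation}, $A_{I,\delta}$ has Gaussian tails uniformly in $N$. The Cauchy--Schwarz inequality gives $\E\,E(T)=O(N^{-1/2})$.

In case (a), we allow a loss of exponent on each small interval, as in Yudovich's argument~\cite{Yudovich}. Take the intervals $I_1,\dots,I_m$ of Lemma~\ref{lem_log}, with $\vartheta$ small enough. By Lemma~\ref{lem_occupation} with $q=\delta\sqrt N$, we have $e^{CA_{I_j,\delta}}\leq C'\delta^{-1/4}$ with probability at least $1-2e^{-\delta^2N/C}$. For small $\delta$, a bound $E\leq\delta$ at the beginning of $I_j$ then implies $E\leq\sqrt\delta$ at its end. We start from $\delta=N^{-1/4}$ and iterate. This gives $E(T)\leq N^{-\alpha}$, with $\alpha=2^{-m-2}$, outside an event of probability $O(N^{-1/2})$. This is enough since $\|\mu^N_t-f_t\|_{-k}\leq2$.

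For uniqueness in both cases, we replace $\mu^N$ by another solution $f'$. Then~\eqref{duality} holds with $\xi=0$, and $A_{I,\delta}\leq\|f'\|_\infty\int_{I\times\X}(|J|+\delta)^{-1}$. The same arguments, started from an arbitrarily small $\delta$, give $E(T)=0$.

In case (c), let again $f'$ be another solution, with drift $F'$. The two fluxes and the two local densities differ uniformly by at most $C\|f_t-f'_t\|_{L^1}$. By~\eqref{Pi} and (c), we get $\|F_tf_t-F'_tf'_t\|_{L^1}\leq C'\|f_t-f'_t\|_{L^1}$. Testing the equations against $S_{t-s}\psi$, we obtain from Lemma~\ref{lem_gradient}
\[
\|f_t-f'_t\|_{L^1}\leq C''\int_0^t(t-s)^{-1/2}\|f_s-f'_s\|_{L^1}\dd s .
\]
Hence $f=f'$, and the convergence follows from Theorem~\ref{thm_limit}.
\end{proof}

The next proposition, proved in Appendix~\ref{app_generic}, shows in which sense these conditions are typical.

\begin{prop}\label{prop_generic}
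\begin{itemize}
\item[(i)] Let the kernels be smooth, with $\int K(x,\omega)\dd x>0$ for all $\omega$. There is an open and dense set of bounded probability densities, for the uniform norm, for which (b) holds for some $T>0$. If $K$ is the indicator function of a ball, the same is true with (c), among continuous densities.
\item[(ii)] Let the kernels be smooth, let $f_0$ be any bounded probability density, and let $m\geq1$. Replace $J$ by $J+h$ in~\eqref{particles} and~\eqref{kinetic}, where $h$ is an external field. For all $h$ in a dense $G_\delta$ subset of $C([0,\infty);C^m(\X;\R^n))$, the global solution is unique, and the particles converge to it at an algebraic rate on every bounded time interval.
\end{itemize}
\end{prop}

\section{Breakdown of the mean-field limit}\label{failure}

We now take a constant rate $\nu$ and an isotropic kernel, so that $J$ does not depend on $\omega$. We denote by $(e_j)$ the canonical basis of $\R^n$, and in this section $\omega_j$ stands for $\omega\cdot e_j$.

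\begin{thm}[Loss of determinism in finite time]\label{thm_failure}
Let $n\geq2$, $\nu>0$ and $d>0$. Let $K\geq0$ be a smooth, nonzero, radial function of $x$, supported in a centered ball of radius less than $\frac12$. There exist $T>0$, $c>0$ and a smooth positive probability density $f_0$, with $\Pi(J[f_0])=e_1$ everywhere, such that the following holds.
\begin{itemize}
\item[(i)] Equation~\eqref{kinetic} has a smooth solution on $[0,2T]$ with $\Omega\equiv e_1$, whose flux vanishes only on $\{t=T,\ x_1=0\}$. On $[0,T']$, for any $T'<T$, it is the only solution and it is the limit of $\mu^N$.
\item[(ii)] For all large $N$, and for each choice of sign,
\[
\Prob\big(\pm J^N_t(0)\cdot e_2\geq c\,(t-T)^2\text{ for all }t\in[T,2T]\big)\geq c .
\]
In particular, for $t\in(T,2T]$, no subsequence of $\mu^N_t$ converges in probability to a deterministic measure.
\item[(iii)] Equation~\eqref{kinetic} has at least three solutions on $[0,2T]$ with datum $f_0$ whose fluxes do not vanish outside $\{t=T,\ x_1=0\}$.
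\end{itemize}
\end{thm}

\begin{remark}
The norm of the flux in (i) is comparable to $(t-T)^2+x_1^2$. So Theorem~\ref{thm_chaos} becomes false if zeros of second order are allowed in (a), or if $L^1$ is replaced by weak $L^1$ in (b).
\end{remark}

From now on we shift time to $[-T,T]$, and we write $x=(z,x')$ with $|z|\leq\frac12$ and $x'\in\T^{n-1}$. For a vector $y=(y_1,y_2,y'')\in\R^n$ we set $y_\perp=y-y_1e_1$. Multiplying $K$ by a constant, we assume that $\int K=n$.

The idea of the proof is the following. Suppose that the flux is close to $\eps(t^2+z^2)e_1$. A small transverse perturbation $y$ of the flux turns $\Omega$ by $y/(\eps(t^2+z^2))$, and the integral of this quantity in $z$ is $\pi y/(\eps|t|)$. We therefore expect $\partial_ty\approx\gamma y/|t|$, with $\gamma$ of order $1/\eps$. Fluctuations of size $N^{-1/2}$ then reach the size of the flux just before $t=0$, and grow like $t^2$ afterwards.

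\subsection{Step 1: a solution whose flux touches zero}

As long as $\Omega=e_1$, the kinetic equation is linear:
\begin{equation}\label{linear}
\partial_tf+\omega\cdot\nabla_xf+\nu\gw\cdot(P_\omega e_1f)=d\Delta_\omega f .
\end{equation}
Since $\gw\cdot(P_\omega e_1)=-(n-1)\omega_1$, the function $e^{(n-1)\nu z}$ is locally a stationary solution of~\eqref{linear}, with zero flux. We obtain our solution by perturbing it.

\begin{prop}\label{prop_touch}
There is $\rho_0>0$ such that, for every small $\eps>0$, there exist $T_0,C_0>0$ with the following property. For every $T\leq T_0$, equation~\eqref{linear} has a smooth solution $f$ of mass $1$ on $[-T,T]$, depending only on $(t,z,\omega_1)$, such that
\[
f\geq1/C_0,\qquad\|f\|_{C^1}\leq C_0,\qquad\tfrac34\rho_0\leq f(0,0,\cdot)\leq\tfrac32\rho_0,
\]
and $J[f_t]=u(t,z)e_1$, where
\begin{equation}\label{u}
u\geq(t^2+z^2)/C_0,\qquad|u-\eps(t^2+z^2)|\leq C_0(|t|+|z|)^3 .
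\end{equation}
\end{prop}

\begin{proof}
Let $R<\frac12$ be the radius of the smallest centered ball containing the support of $K$. The function $K_1(z)=\int K(z,x')\dd x'$ is even, and positive exactly on $(-R,R)$. Fix $R<R'<\frac12$ and $I=[-R',R']$.

For a smooth datum $p(z,\omega_1)$, let $m_j(t,z)$ be the moment against $\omega_1^j$ of the solution of~\eqref{linear} starting from $p$ at time $0$. The flux of this solution is $u_pe_1$, with $u_p=K_1*m_1$, and
\begin{align*}
\partial_tm_0&=-\partial_zm_1,\\
\partial_tm_1&=-(\partial_z+\nu)m_2+\nu m_0-d(n-1)m_1,\\
\partial_tm_2&=-(\partial_z+2\nu)m_3+2\nu m_1+2d(m_0-nm_2).
\end{align*}
We denote by $\mathcal T_s(p)$ the Taylor polynomial of degree $2$ of $(t,z)\mapsto u_p(s+t,z)$ at the origin. We combine three kinds of data.

First, let $\rho(z)>0$ be smooth, periodic and of mass $1$, with $\rho=\rho_0e^{(n-1)\nu z}$ on $I$. Then $u_\rho(0,\cdot)=0$. All time derivatives of the solution vanish on $I$ at time $0$, so $\mathcal T_0(\rho)=0$.

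Second, let $p_+=n\,b(z)\omega_1$, where $b\geq0$ is smooth, vanishes exactly on $[-R,R]$, and is so small that $\rho+p_+>0$. Then $u_{p_+}(0,z)=K_1*b(z)>0$ for $z\neq0$. All derivatives of $b$ vanish on the support of $K_1$, so $\mathcal T_0(p_+)=0$.

Third, let $Q(t,z)$ be a polynomial of degree at most $2$, and let $q$ be the polynomial such that $K_1*q=Q$ on the real line. We prescribe the initial moments on $I$. We take $m_0=0$ and $m_1=q(0,\cdot)$. We choose $m_2$ so that $\partial_tm_1=\partial_tq$ at time $0$, by solving a first order linear differential equation in $z$. Now $\partial_t^2m_1$ equals $(\partial_z+\nu)(\partial_z+2\nu)m_3$ plus terms involving only $m_0,m_1,m_2$. So we can also choose $m_3$ such that $\partial_t^2m_1=\partial_t^2q$ at time $0$. We extend these moments smoothly to the circle, with $m_0=0$, and realize them by a cubic polynomial $p_Q$ in $\omega_1$. This can be done linearly in $Q$. We obtain $\mathcal T_0(p_Q)=Q$, and $u_{p_Q}(0,z)=Q(0,z)$ for $|z|\leq R'-R$.

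Let $p=\rho+p_++\eps p_{t^2+z^2}$. For small $\eps$, we have $p>0$, $p(0,\cdot)=\rho_0+O(\eps)$, $u_p(0,z)>0$ for $z\neq0$, and $\mathcal T_0(p)=\eps(t^2+z^2)$. The linear map $Q\mapsto\mathcal T_T(p_Q)$ tends to the identity as $T\to0$. Hence there are polynomials $Q_T\to0$ such that $\mathcal T_T(p+p_{Q_T})=\eps(t^2+z^2)$.

Let $f$ be the solution equal to $p+p_{Q_T}$ at time $-T$. Its derivatives are bounded uniformly in $T$, and $f-p$ tends uniformly to $0$ with $T$. Taylor's formula gives the second bound in~\eqref{u}, and therefore the first one for $|t|,|z|\leq z_0$, with $z_0>0$ independent of $T$. For $|z|\geq z_0$ and small $T$, the first bound follows from the positivity of $u_p(0,z)$.
\end{proof}

Since $u\geq0$, this function solves~\eqref{kinetic}. With Theorem~\ref{thm_chaos}, this proves part (i) of Theorem~\ref{thm_failure}, the initial datum being $f_{-T}$.

\subsection{Step 2: reduction to the hyperplane $z=0$}

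The matrix $A=\int_\Sp P_\omega f(0,0,\omega)\dd\omega$ has the form $\mathrm{diag}(A_1,A_2,\dots,A_2)$. Both entries lie between $\frac34$ and $\frac32$ times $\frac{n-1}n\rho_0$, so $A_1\leq2A_2$. For $y\in\R^n$ with $y_2>0$, we define
\[
V_t(y)=\nu K_1(0)\,A\int_\R\Big(\Pi\big(\eps(t^2+z^2)e_1+y\big)-e_1\Big)\dd z,\qquad\gamma=\frac{\pi\nu K_1(0)A_2}\eps .
\]
We also set $\bar K(x')=K(0,x')/K_1(0)$, which is a probability density on $\T^{n-1}$.

The parameters are chosen in the following order. We first fix $\eps$ so small that $\gamma\geq8n(4k+1)$. The letter $C_0$ denotes constants depending only on $n,K,\nu,d,\eps$. We will then choose a small $\beta\in(0,1)$ and a large $M$, and the letter $C$ denotes constants which may also depend on them. After that we take $T\leq\frac14$ small and a number $\lambda$ large, and finally $N$ large. Neither $C_0$ nor $C$ depends on $T$, $\lambda$ or $N$.

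The two properties of $V_t$ which we need are proved in Appendix~\ref{app_cone}.

\begin{lemma}\label{lem_cone}
For $y_2>0$ and $t\neq0$, we have
\begin{equation}\label{V_linear}
\big|V_t(y)-\gamma y_\perp/|t|\big|\leq C_0|y|^2/|t|^3 .
\end{equation}
Moreover there is an absolute constant $\ell\geq3$ such that the convex cones
\[
\mathcal C_a=\{y:\ y_2>0,\ |y_1|\leq a\ell y_2,\ |y''|\leq ay_2\},\qquad1\leq a\leq2,
\]
satisfy, for all $t$ and all $y\in\mathcal C_a$,
\begin{equation}\label{V_cone}
V_t(y)\in\mathcal C_a,\qquad V_t(y)\cdot e_2\geq\gamma y_2\,(t^2+3\ell y_2/\eps)^{-1/2}.
\end{equation}
\end{lemma}

To select a direction, we tilt the initial law by an amount comparable to the natural fluctuations, as in Le Cam's theory of contiguity. Let $g_0=\lambda N^{-1/2}$, and let $\widetilde\Prob$ be the law of the particles when their initial density is $f_{-T}+g_0\omega_2$. We have
\[
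\E\big(\mathrm d\widetilde\Prob/\mathrm d\Prob\big)^2=\Big(1+g_0^2\int_\X\frac{\omega_2^2}{f_{-T}}\Big)^N\leq e^{C_0\lambda^2}.
\]
By the Cauchy--Schwarz inequality, every event $\mathcal E$ therefore satisfies
\begin{equation}\label{contiguity}
\Prob(\mathcal E)\geq e^{-C_0\lambda^2}\,\widetilde\Prob(\mathcal E)^2 .
\end{equation}

We now work under $\widetilde\Prob$. Let $v$ be the solution of~\eqref{linear} equal to $\omega_2$ at time $-T$. Let $\widehat S_t$ be the semigroup generated by $\Lc+\nu e_1\cdot\gw$, and let $U_t=\Omega^N_t-e_1$. Proposition~\ref{prop_linear}, applied to $f+g_0v$, gives
\begin{equation}\label{duhamel}
\la\psi,\mu^N_t-f_t\ra=\xi_t(\psi)+g_0\la\psi,v_t\ra+\nu\int_{-T}^t\la U_s\cdot\gw\widehat S_{t-s}\psi,\mu^N_s\ra\dd s .
\end{equation}
We divide $[-T,T]\times\X$, which has dimension $2n$, into cells of diameter at most $\delta_N=N^{-1/(8n)}$ and measure at least $N^{-1/4}/C_0$. Let $\mathcal E$ be the event on which
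\begin{equation}\label{good}
\xi^*\leq\zeta:=C_0N^{-1/2},\qquad\int_{-T}^T\la\mathbf 1_{\mathcal Q}(t,\cdot),\mu^N_t\ra\dd t\leq C_0|\mathcal Q|\quad\text{for every cell }\mathcal Q .
\end{equation}
By Proposition~\ref{prop_linear}, and Lemma~\ref{lem_occupation} with $q=N^{1/8}$, we have $\widetilde\Prob(\mathcal E)\geq\frac12$ for a suitable $C_0$ and all large $N$. On this event, the rest of the argument is deterministic.

We apply~\eqref{duhamel} to the components of $\psi_x(x_*,\omega)=K(x_*-x)\,\omega$. The left-hand side is $\eta(t,x)=J^N_t(x)-u(t,z)e_1$. We set
\[
Y(t,x)=\eta(t,x)-\xi_t(\psi_x),\qquad y(t,x')=Y(t,(0,x')),\qquad D(t)=g_0+\int_{-T}^t\la|U_s|,\mu^N_s\ra\dd s .
\]
Then $y(-T,\cdot)=g_0e_2$. Since $\widehat S_s\psi_x$ is smooth in all its variables,
\begin{equation}\label{Y}
\|\eta-Y\|_{C^k}\leq C_0\zeta,\qquad\|Y\|_{C^k}\leq C_0D,\qquad\big|\partial_tY-\nu\la K(\cdot-x)P_\omega U_t,\mu^N_t\ra\big|\leq C_0D .
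\end{equation}

We next introduce the expected size $g(t)$ of $y$. Define $\tau$ by $g_0(T/\tau)^\gamma=\beta\tau^2$. It is of order $N^{-1/(2\gamma+4)}$, so $\tau<T$ for large $N$. Let
\[
r(t)=\tau+|t+\tau|,\qquad
g(t)=\begin{cases}g_0(T/|t|)^\gamma=\beta r^2(\tau/r)^{\gamma+2}&\text{if }t\leq-\tau,\\ \beta r^2&\text{if }t\geq-\tau.\end{cases}
\]
Note that $r=|t|$ for $t\leq-\tau$. On the whole interval we have
\[
\max(|t|,\tau)\leq r\leq3T,\qquad g_0\leq g\leq\beta r^2,\qquad r^2\leq t^2+g/\beta,\qquad g'\geq2g/r .
\]
Relative errors will be measured by $\theta=\sqrt r+\zeta/g$. Using $\zeta/(gr)\leq\zeta g'/(2g^2)$, we find
\begin{equation}\label{Theta}
\Theta:=\sup_{[-T,T]}\theta+\int_{-T}^T\frac\theta r\dd t\leq C_0\big(\sqrt T+\lambda^{-1}\big),
\end{equation}
which can be made as small as we wish. The reduction, proved in Appendix~\ref{app_reduction}, reads as follows. We write $\|y\|$ for the supremum of $|y(t,x')|$ over $x'$.

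\begin{lemma}\label{lem_reduction}
Suppose that $\mathcal E$ occurs, and that $D\leq Mg$ and $y_2\geq g/2$ on $[-T,t_*]$. Then $y$ and $D$ are $C^1$ in time on this interval, and
\begin{gather}
|J^N_t(x)|\geq(r^2+z^2)/C,\label{lower}\\
|\partial_ty-\bar K*V_t(y)|\leq C\theta g/r,\label{eq_y}\\
D'\leq C_0\|y\|\,(t^2+\|y\|)^{-1/2}+C\theta g/r .\label{eq_D}
\end{gather}
\end{lemma}

\subsection{Step 3: growth of the transverse flux}

\begin{proof}[End of the proof of Theorem~\ref{thm_failure}]
Let $a(t)=1+7C\int_{-\tau}^t\theta/r$, where $C$ is the constant in~\eqref{eq_y}. By~\eqref{Theta}, we may assume that $a\leq2$. We claim that, on $\mathcal E$,
\begin{itemize}
\item[(1)] $D<Mg$ on $[-T,T]$;
\item[(2)] $\|y-ge_2\|<g/4$ on $[-T,-\tau]$;
\item[(3)] $y_2>g/2$ and $y$ lies in the interior of $\mathcal C_{a(t)}$, on $[-\tau,T]\times\T^{n-1}$.
\end{itemize}
These strict inequalities hold at time $-T$, and (2) implies (3) at time $-\tau$. Suppose that one of them fails, and let $t_*$ be the first time at which this happens. Lemma~\ref{lem_reduction} applies up to $t_*$.

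\emph{Property (1).} For $t\leq-\tau$ we have $\|y\|\leq2g$ and $|t|=r$. For $t\geq-\tau$ we have $\|y\|\leq C_0M\beta r^2$ by~\eqref{Y}. In both cases~\eqref{eq_D} gives
\[
D'\leq\big(C_0+C_0\sqrt{M/\beta}+C\Theta\big)\,g/r .
\]
Given $\beta$, we choose $M\geq2$ such that $C_0+C_0\sqrt{M/\beta}\leq M$. For small $\Theta$, we get $D'<2Mg/r\leq Mg'$. So (1) holds at $t_*$.

\emph{Property (2).} For $t\leq-\tau$ we have $g'=\gamma g/r$. By~\eqref{V_linear} and~\eqref{eq_y}, the function $q=y/g-e_2$, which vanishes at time $-T$, satisfies
\[
\Big|\partial_tq-\frac\gamma r\,(\bar K*q_\perp-q)\Big|\leq C_0\frac g{r^3}+C\frac\theta r .
\]
The map $q\mapsto\bar K*q_\perp$ does not increase the uniform norm. So the propagator of the linear part does not increase it either, and
\[
\|q\|\leq C_0\int_{-T}^{-\tau}\frac g{r^3}\dd t+C\Theta\leq C_0\beta+C\Theta .
\]
We choose $\beta$ such that $C_0\beta\leq\frac18$ and $\beta\leq\eps/(2\ell)$. For small $\Theta$, property (2) cannot fail at $t_*$.

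\emph{Property (3).} Let $-\tau\leq t\leq t_*$. The lower bound in~\eqref{V_cone} increases with $y_2$, and $t^2+3\ell g/(2\eps)\leq2r^2$. Hence
\[
\partial_ty_2\geq(\gamma/3-C\Theta)\,g/r>g/r=g'/2 ,
\]
and $y_2>g/2$ at $t_*$. Next, let $\Lambda_t(y)$ be one of the linear forms $a(t)y_2\pm y_1/\ell$, or $a(t)y_2-b\cdot y''$ with $|b|=1$, which define the cone. By~\eqref{V_cone} and convexity, $\Lambda_t(\bar K*V_t(y))\geq0$. Therefore
\[
\partial_t\big(\Lambda_t(y)\big)\geq a'g/2-3C\theta g/r>0 ,
\]
and $y$ does not reach the boundary of the cone at $t_*$. This contradiction proves the claim.

On $\mathcal E$, the bound~\eqref{lower} thus holds on $[-T,T]$. For $t\in[0,T]$ we also have, by~\eqref{Y},
\[
J^N_t(0)\cdot e_2\geq g/2-C_0\zeta\geq g/4\geq\beta t^2/4 .
\]
By~\eqref{contiguity}, there is $c>0$ such that, for all large $N$ and with $\Prob$-probability at least $c$, the path $\mu^N$ belongs to the closed set
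\[
\mathcal F_+=\big\{\mu:\ |J[\mu_t](x)|\geq c(t^2+z^2)\text{ on }[-T,T]\times\T^n,\quad J[\mu_t](0)\cdot e_2\geq ct^2\text{ on }[0,T]\big\}.
\]
The law $\Prob$ is invariant under the reflection $(x_2,\omega_2)\mapsto(-x_2,-\omega_2)$ of all particles. So the same holds for the reflected set $\mathcal F_-$, which proves (ii).

Every limit point of the laws of $\mu^N$ gives mass at least $c$ to each of the closed sets $\mathcal F_\pm$. By Theorem~\ref{thm_limit}, each of them contains a solution. These two sets are disjoint and do not contain $f$, which proves (iii).
\end{proof}

\begin{remark}
The variance of $J^N_t(0)\cdot e_2$ equals the covariance of $\psi(Z_1(t))$ and $\psi(Z_2(t))$, where $\psi=K(x)\omega_2$, up to $O(1/N)$. After the singular time, two given particles therefore remain correlated as $N\to\infty$.
\end{remark}

\section{Conclusion}

The kinetic equation of Degond and Motsch describes the limit of the particle system for all times, provided that its solution is allowed to be random. The defects and walls of a flock do not prevent the limit from being deterministic. A zero of second order can do so, and it can form from a smooth state with a uniform mean direction, at any level of noise. This is due to the normalization alone, since the model driven by $J$ has a deterministic limit for all times~\cite{BCC}.

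Several questions remain open. The main one is whether chaos propagates for all times for generic data, without an external field. It would also be interesting to identify the law of the limit in Theorem~\ref{thm_failure}, and to extend this theorem to the indicator kernel. Finally, our proofs do not cover the whole space, nor a noise intensity depending on the density as in~\cite{F}.

\appendix
\section{Complements to Section~\ref{derivation}}

\subsection{Proof of Lemma~\ref{lem_gradient}}\label{app_gradient}

We use the following result of~\cite{KS,Kusuoka}. Let $V_0,\dots,V_m$ be vector fields on a Euclidean space, bounded together with all their derivatives, and let $(\mathsf P_t)$ be the semigroup generated by $V_0+\frac12\sum_{i\geq1}V_i^2$. Consider the family formed by $V_1,\dots,V_m$ and by all the iterated brackets of $V_0,\dots,V_m$ of length at least $2$. Assume that the $C_b^\infty$-module it spans is generated by a finite subfamily (the UFG condition). Then, for $i\geq1$, $0<t\leq1$ and smooth compactly supported $\psi$,
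\[
\|V_i\mathsf P_t\psi\|_\infty+\|\mathsf P_tV_i\psi\|_\infty\leq Ct^{-1/2}\|\psi\|_\infty .
\]

On $\R^n_x\times\R^n_v$, take $V_0=\chi\,v\cdot\nabla_x$ and $V_{ij}=\sqrt{2d}\,\chi\,(v_i\partial_{v_j}-v_j\partial_{v_i})$ for $i<j$. Here $\chi$ is a smooth compactly supported function of $|v|^2$, equal to $1$ near $\Sp$. The process preserves $|v|$, and its generator on $\R^n\times\Sp$ is $\Lc$. All these fields annihilate $\chi$. A bracket of length $j$ is therefore $\chi^j$ times the corresponding bracket without cutoff, which is a linear vector field. Linear vector fields form a finite-dimensional space, so the UFG condition holds.

Since the speed is bounded, the estimate applies to periodic functions, and the semigroup property extends it to $t\leq T$. Its first term gives the case $p=\infty$. The adjoint of $S_t$ is the same semigroup with $V_0$ replaced by $-V_0$, and the $V_{ij}$ are antisymmetric. So the second term gives the case $p=1$ by duality.\qed

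\subsection{Proof of Lemma~\ref{lem_log}}\label{app_log}

By the weak formulation, $t\mapsto J(t,\cdot)$ is Lipschitz with values in every $C^m(\X)$. Its time derivative at a given point is $\la\Lc\psi+F_t\cdot\gw\psi,f_t\ra$, where $\psi$ is smooth and depends smoothly on the point. If $J(t,\cdot)\neq0$ almost everywhere for each $t$, then $t\mapsto F_t$ is continuous in $L^1$ by dominated convergence. Hence $J$ is $C^1$.

Fix $t_0$. The zero set $\mathcal Z$ of $J(t_0,\cdot)$ is compact and has measure zero. We cover it by finitely many coordinate boxes $\mathcal B_j$ with the following property: for $t$ near $t_0$, one first order partial derivative of one component of $J$ is bounded away from zero on $\mathcal B_j$. Let $\mathcal O\subset\bigcup_j\mathcal B_j$ be an open neighborhood of $\mathcal Z$, and let $I$ be a small interval around $t_0$. On each box, we integrate first in the variable of the nonvanishing derivative. This gives
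\[
\int_{I\times\mathcal O}(|J|+\delta)^{-1}\leq C(|\mathcal O|+|I|)\log(1/\delta),
\]
where $C$ does not depend on $\mathcal O$ or $I$. The factor $|\mathcal O|$ comes from the boxes where this variable is time, and $|I|$ from the others. We choose $\mathcal O$ and then $I$ so small that $C(|\mathcal O|+|I|)\leq\vartheta$ and that $|J|$ is bounded below on $I\times(\X\setminus\mathcal O)$. We conclude by compactness of $[0,T]$.\qed

\subsection{Proof of Proposition~\ref{prop_generic}}\label{app_generic}

(i) Consider the data for which $0$ is a regular value of $J[f_0]$. They form an open set. To see that it is dense, let $K_0(\omega)=\int K(x,\omega)\dd x$. For $|b|<1$, the probability density $(1-\delta)f_0+\delta(1+b\cdot\omega)$ has flux $(1-\delta)J[f_0]+\delta K_0b/n$. By Sard's theorem, $0$ is a regular value of this flux for almost every $b$. For smooth kernels, the flux of a solution is continuous in time with values in $C^1$. So it remains a uniform submersion near its zeros for a short time, and (b) holds because $n\geq2$.

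If $K$ is the indicator function of a ball and $f_0$ is continuous, then $J[f_0]$ is a $C^1$ map from $\T^n$ to $\R^n$, and Sard's theorem still applies. By Lemma~\ref{lem_gradient}, any solution satisfies $|\la\psi,f_t\ra-\la S_t\psi,f_0\ra|\leq C\sqrt t\,\|\psi\|_{L^1}$. So $f_t\to f_0$ uniformly as $t\to0$, and $J[f_t]\to J[f_0]$ in Lipschitz norm. For small $t$, the map $J[f_t]$ is therefore uniformly bi-Lipschitz near each zero of $J[f_0]$, and bounded away from zero elsewhere. This gives (c).

(ii) The proof of Theorem~\ref{thm_limit} is unchanged when $h$ is added. Say that $h$ is good on $[0,T]$ if there is a solution for which $H=J+h$ and its differential in $(x,\omega)$ never vanish together. In that case Lemma~\ref{lem_log} holds for $H$, with no use of the time derivative, and the proof of case (a) applies. By Baire's theorem, it suffices to show that the good fields form an open and dense set for each $T$.

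Let $h$ be good and let $h'$ be close to $h$. Theorem~\ref{thm_limit} provides a solution $f'$ for $h'$, with a bound independent of $h'$. The iteration of~\eqref{gronwall}, with $\|h-h'\|_\infty$ in place of $\xi^*$, shows that $\sup_t\|f'_t-f_t\|_{-k}\to0$ as $h'\to h$. So the fluxes converge in $C([0,T];C^1)$, and $h'$ is good when it is close enough to $h$.

For density, we start from any $h$ and let $t_i=iT/j$, with $j$ large. We build by induction a field $H$, piecewise affine in time and smooth on $\X$, together with a function $f$. We choose $H(0)$ within $1/j$ of $J[f_0]+h(0)$ in $C^m$, with $0$ as a regular value. Given $H$ and $f$ up to $t_i$, we take a smooth $H_*$ within $1/j$ of $J[f_{t_i}]+h(t_i)$ and set
\[
H(t_i+\sigma T/j)=(1-\sigma)H(t_i)+\sigma(H_*+b),\qquad0<\sigma\leq1 .
\]
Here $b\in\R^n$, with $|b|\leq1/j$, is a regular value of $-H_*-\frac{1-\sigma}\sigma H(t_i)$, seen as a function of $(\sigma,x,\omega)$. At a zero of $H$ the full differential has rank $n$, so the differential in $(x,\omega)$ has rank at least $n-1\geq1$. We continue $f$ up to $t_{i+1}$ with $\Omega=\Pi(H)$, using Theorem~\ref{thm_limit} with $K=0$ and external field $H$.

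The field $H-J[f]$ is then good. It tends to $h$ as $j\to\infty$, because $t\mapsto J[f_t]$ is Lipschitz in $C^m$ uniformly in $j$.\qed

\section{Complements to Section~\ref{failure}}

\subsection{Proof of Lemma~\ref{lem_cone}}\label{app_cone}

We have $|\Pi(e_1+v)-e_1-v_\perp|\leq C_0|v|^2$ for all $v$. Taking $v=y/(\eps(t^2+z^2))$ and integrating in $z$ gives~\eqref{V_linear}.

Now let $y\in\mathcal C_a$, so that $|y_\perp|\leq3y_2$ and $|y|\leq3\ell y_2$. We set
\[
w(z)=\eps(t^2+z^2)+y_1,\qquad\mathcal I=\int_\R(w^2+|y_\perp|^2)^{-1/2}\dd z .
\]
The transverse part of $V_t(y)$ is $\nu K_1(0)A_2\,\mathcal I\,y_\perp$. This gives the condition on the components $3,\dots,n$. It also gives the lower bound in~\eqref{V_cone}, since
\[
\mathcal I\geq\int_\R\frac{\mathrm dz}{\eps(t^2+z^2)+|y|}=\frac\pi\eps\,(t^2+|y|/\eps)^{-1/2}.
\]
The first component of $V_t(y)$ is $-\nu K_1(0)A_1\mathcal J$, where
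\[
0\leq\mathcal J=\int_\R\Big(1-\frac w{(w^2+|y_\perp|^2)^{1/2}}\Big)\dd z\leq3y_2\,\mathcal I+2\,|\{w<0\}| .
\]
Since $A_1\leq2A_2$, it remains to show that $\mathcal J\leq\frac12a\ell y_2\mathcal I$.

If the set $\{w<0\}$ is not empty, it is an interval $(-z_0,z_0)$, and $p=\eps z_0^2=-w(0)$ satisfies $p\leq a\ell y_2$. On this interval $|w|\leq2p(z_0-|z|)/z_0$, so that
\[
\mathcal I\geq2\int_0^{z_0}\frac{\mathrm ds}{2ps/z_0+3y_2}=\frac{z_0}p\log\Big(1+\frac{2p}{3y_2}\Big).
\]
The function $p\mapsto p/\log(1+2p/(3y_2))$ is increasing. In all cases we obtain
\[
\mathcal J\leq\Big(3+\frac{4a\ell}{\log(1+2\ell/3)}\Big)y_2\,\mathcal I ,
\]
and it suffices to choose $\ell$ such that $\log(1+2\ell/3)\geq16$.\qed

\subsection{Proof of Lemma~\ref{lem_reduction}}\label{app_reduction}

\emph{Lower bound on the flux.} For large $\lambda$ we have $\zeta\leq g$. By~\eqref{Y},
\begin{equation}\label{eta}
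\|\eta\|_{C^k}\leq Cg,\qquad|\eta(t,x)-y(t,x')|\leq C(g|z|+\zeta).
\end{equation}
Let $C_*$ be a large constant. Where $t^2+z^2\geq C_*g$, we have $|\eta|\leq u/2$ by~\eqref{u}, so $|J^N|\geq u/2$. Elsewhere $|z|\leq CT$, and~\eqref{eta} gives $J^N\cdot e_2\geq g/4$ when $T$ is small and $\lambda$ is large. In both cases $|J^N|\geq(t^2+z^2+g)/C$, which gives~\eqref{lower}. In particular $U$ is continuous, so $y$ and $D$ are $C^1$ in time.

\emph{Approximation of $U$.} For $z\in\R$, let $\tilde u=\eps(t^2+z^2)$ and $\widetilde U=\Pi(\tilde ue_1+y(t,x'))-e_1$. The same argument gives $|\tilde ue_1+y|\geq(r^2+z^2)/C$. By~\eqref{Pi},
\begin{equation}\label{U}
|U|\leq\frac{Cg}{r^2+z^2},\qquad|\widetilde U|\leq\frac{Cg}{r^2+z^2}.
\end{equation}
Where $u>0$, we can write $\Omega^N=\Pi(\tilde ue_1+\eta\,\tilde u/u)$, and $|\tilde u/u-1|\leq C_0(r+|z|)$ by~\eqref{u}. With~\eqref{eta}, we get
\[
|U-\widetilde U|+(r+|z|)\,|\widetilde U|\leq C\,\frac{g(r+|z|)+\zeta}{r^2+z^2}.
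\]
Since $r(1+\log\frac1r)\leq C\sqrt r$, it follows that, for every $x'$,
\begin{equation}\label{U_error}
\int_{|z|\leq\frac12}\big(|U-\widetilde U|+(r+|z|)|\widetilde U|\big)\dd z+\int_{|z|>\frac12}|\widetilde U|\dd z\leq C\theta g/r .
\end{equation}
We will also need
\begin{equation}\label{U_smooth}
\|U\|_{C^j}\leq Cg\,r^{-2j-2},\qquad0\leq j\leq k .
\end{equation}
If $|\eta|\leq u/2$ on the whole torus, this follows by differentiating $U=\int_0^1\mathrm D\Pi(ue_1+\sigma\eta)\,\eta\dd\sigma$, since $|ue_1+\sigma\eta|\geq|J^N|/3\geq r^2/C$. Otherwise $t^2\leq Cg$, hence $r^2\leq Cg$, and~\eqref{U_smooth} follows from the bound $\|U\|_{C^j}\leq Cr^{-2j}$ given by~\eqref{lower}.

\emph{From the particles to the density $f$.} We claim that, for every smooth function $w$ on $\X$, which may be random,
\begin{equation}\label{sampling}
|\la w,\mu^N_t-f_t\ra|\leq C\sqrt{r(t)}\,\|w\|_{L^1}+C\delta_N\tau^{-1}\|w\|_{C^k}.
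\end{equation}
We use~\eqref{duhamel}. Its first two terms are bounded by $\delta_N\|w\|_{C^k}$ for large $N$. By~\eqref{U}, the last one is at most $C\int_{-T}^t\la W_s,\mu^N_s\ra\dd s$, where
\[
W_s=g(s)\,r(s)^{-2}\,|\gw\widehat S_{t-s}w| .
\]
On $[-T,t]\times\X$, the supremum and the Lipschitz constant of $W$ are at most $C\tau^{-1}\|w\|_{C^3}$. We bound $W$ by its supremum on each cell and use~\eqref{good}, noting that the cells which meet $\{s=t\}$ have total measure at most $2\delta_N$. This gives
\[
\int_{-T}^t\la W_s,\mu^N_s\ra\dd s\leq C\|W\|_{L^1}+C\delta_N\tau^{-1}\|w\|_{C^3}.
\]
By Duhamel's formula and iteration, Lemma~\ref{lem_gradient} also holds for $\widehat S$. Moreover $g/r^2\leq1$, and the definition of $g$ gives $\int_{-T}^tg/r^2\leq r(t)$. Splitting the integral at $t-s=r(t)$, we obtain
\[
\|W\|_{L^1}\leq C\|w\|_{L^1}\int_{-T}^t\frac{g(s)}{r(s)^2}\frac{\mathrm ds}{\sqrt{t-s}}\leq C\sqrt{r(t)}\,\|w\|_{L^1}.
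\]
This proves~\eqref{sampling}.

We apply it to the components of $K(\cdot-x)P_\omega U_t$, and to $(|U_t|^2+g^2)^{1/2}=g\,(1+|U_t/g|^2)^{1/2}$. By~\eqref{U}, \eqref{U_smooth} and the chain rule, these functions satisfy $\|w\|_{L^1}\leq Cg/r$ and $\|w\|_{C^k}\leq Cg\,r^{-4k}$. Our choice of $\gamma$ ensures that $\delta_N\tau^{-4k-1}=O(N^{-1/(16n)})$ as $N\to\infty$. For these functions and for large $N$, we thus have
\begin{equation}\label{replace}
|\la w,\mu^N_t-f_t\ra|\leq Cg/\sqrt r+g\leq C\theta g/r .
\end{equation}

\emph{The two differential inequalities.} We start from the last bound in~\eqref{Y}, at $x=(0,x')$, and note that $C_0D\leq C\theta g/r$. By~\eqref{replace}, we can replace $\mu^N_t$ by $f_t$. By~\eqref{U_error}, we can then replace $U$ by $\widetilde U$, replace $K(z_*,x'_*-x')f(t,z_*,\omega)$ by its value at $t=z_*=0$, and extend the integral in $z_*$ to $\R$. Each of these operations costs at most $C\theta g/r$. The resulting expression is $\bar K*V_t(y)$, which proves~\eqref{eq_y}.

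In the same way,
\[
D'\leq\la(|U_t|^2+g^2)^{1/2},\mu^N_t\ra\leq\|f\|_\infty\sup_{x'}\int_\R|\widetilde U|\dd z+C\theta g/r .
\]
By~\eqref{Pi}, we have $|\widetilde U|\leq2\min(1,|y|/\tilde u)\leq C_0\|y\|/(t^2+z^2+\|y\|)$. Integrating in $z$ gives~\eqref{eq_D}.\qed

\end{document}
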